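# Classification of valued constraint languages over ordered groups and ordinal sums by means of symmetric optima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite valued constraint languages with costs in an arbitrary totally ordered abelian group, extended by $\infty$, are classified. Let $p$ be a prime larger than the domain. A language is tractable if every instance with a symmetry of order $p$ has a symmetric optimal solution, and it is NP-hard otherwise. The group need not be Archimedean, the costs need not be rational, and the language need not contain constants. The dichotomy is then extended to all ordinal sums of cancellative and periodic monoids. In particular, it holds for every strictly monotonic valuation structure and every continuous t-norm.

**Keywords:** valued constraint satisfaction, dichotomy, ordered group, ordinal sum, t-norm, fractional polymorphism

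## 1 Introduction

Valued constraint satisfaction problems were introduced by Schiex, Fargier and Verfaillie [15] (compare [2]), with costs taken from a totally ordered commutative monoid. This setting covers additive, fuzzy, probabilistic and lexicographic optimization. Its basic complexity question is which fixed sets of cost functions give a tractable problem.

For rational costs under addition the question was answered by Thapper and Živný [16], Kozik and Ochremiak [13], and Kolmogorov, Krokhin and Rolínek [11], together with the CSP dichotomy of Bulatov [3] and Zhuk [17]. Horčík, Moraschini and Vidal [9] extended the algebraic approach to locally finite monoids and derived a dichotomy for their version of the problem. As far as we know, the classification of arbitrary finite languages has remained open for the real numbers, for probabilities under multiplication, and for lexicographically ordered vectors.

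We settle the question for all totally ordered abelian groups, and for all monoids which decompose into an ordinal sum of cancellative and periodic parts. In the rational case one first passes to a core and adds constants, i.e., constraints which fix the value of a variable. Over a non-Archimedean group, adding constants can turn a tractable language into an NP-hard one (Example 1), so a different algorithm is needed. We use the CSP dichotomy, but not the dichotomy for rational costs, which receives a new proof.

We begin with the notions used throughout. A *cost monoid* is a commutative monoid $(M,+,0)$ with a total order such that $a\le b$ implies $a+c\le b+c$. It is called

- *positive* if $0$ is its least element,
- *periodic* if each element has only finitely many multiples,
- *weakly cancellative* if $a+c=b+c$ implies $a=b$ or $a+c=c$.

A *valuation structure* is a positive cost monoid with a greatest element $\top$. It is *strictly monotonic* if $a<b$ and $c\ne\top$ imply $a+c<b+c$. For a totally ordered abelian group $G$ we write $\overline G=G\cup\{\infty\}$, where $\infty$ is greatest and absorbing.

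A *language* over $M$ on a finite non-empty domain $D$ is a finite set $\Gamma$ of functions $f\colon D^r\to M$, of arities $r\ge1$. An *instance* $I$ consists of a finite set $V$ of variables and a finite list of constraints $f(v_1,\dots,v_r)$, where $f\in\Gamma$ and $v_i\in V$. Repetitions are allowed. The cost $I(s)$ of an assignment $s\colon V\to D$ is the sum of the values of the constraints, and $\operatorname{opt}(I)$ is the least cost.

Since the order of $M$ may be non-computable, we separate the computation from the comparison of costs.

**Definition 1.** A language is *tractable* if some polynomial-time algorithm produces, for each instance, a list of assignments containing an optimal one. It is *NP-hard* if some NP-complete problem can be decided in polynomial time using any oracle which returns optimal assignments.

For a tractable language, polynomially many comparisons select an optimum from the list. Thus the optimization problem is solvable in polynomial time whenever costs can be compared in polynomial time, as is the case for products of rationals and for lexicographically ordered rational vectors.

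Operations on $D$ are applied to tuples coordinatewise. An operation $c$ of arity $p\ge2$ is *cyclic* if $c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1)$. For a finite set $\Delta$ of relations, $\operatorname{CSP}(\Delta)$ asks whether a conjunction of constraints from $\Delta$ is satisfiable.

**Theorem 1.** *Let $\Delta$ be a finite set of relations on $D$.*

*(i) ([1, 4]) If $p>|D|$ is a prime and no $p$-ary cyclic operation preserves $\Delta$, then $\operatorname{CSP}(\Delta)$ is NP-complete.*

*(ii) ([3, 17]) If a cyclic operation preserves $\Delta$, then $\operatorname{CSP}(\Delta)$ can be decided, and a solution found, in polynomial time.*

Next we recall ordinal sums [6]. Let $(M_\lambda)$ be positive cost monoids, indexed by a chain and having only $0$ in common. Their *ordinal sum* is their union, where $a<b$ and $a+b=b$ whenever $a\in M_\lambda$, $b\in M_\kappa\setminus\{0\}$ and $\lambda<\kappa$. It is again a positive cost monoid.

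A *t-conorm* is an operation which makes $[0,1]$, with its usual order, a positive cost monoid. Maximization with respect to a t-norm is the same problem as minimization with respect to the dual t-conorm. The representation of continuous t-conorms by additive generators gives the following (see [10]).

**Proposition 1.** *Every continuous t-conorm is an ordinal sum of monoids isomorphic to $([0,\infty[,+)$, to $([0,1],\min(x+y,1))$, or to $(\{0,1\},\max)$.*

Finally, we need fractional polymorphisms (see [7, 12]), here for real-valued functions.

**Definition 2.** A probability distribution $\omega$ on $p$-ary operations on a finite set $A$ *improves* $F\colon A^N\to\overline{\mathbb R}$ if, for all $t_1,\dots,t_p$ on which $F$ is finite,
$$\sum_{o\in\operatorname{supp}\omega}\omega(o)\,F(o(t_1,\dots,t_p))\le\frac1p\sum_{i=1}^pF(t_i).$$

This property is preserved by taking sums, identifying variables, minimizing over variables, and restricting to a subset of $A$ closed under $\operatorname{supp}\omega$.

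## 2 Notes on costs in an ordered group

In Sections 2 and 3 we fix a language $\Gamma$ over $\overline G$ and a prime $p>|D|$. An assignment is *feasible* if its cost is finite, and an instance is feasible if it has such an assignment.

**Definition 3.** The language $\Gamma$ has *symmetric optima* if the following holds. Whenever $I$ is an instance and $\sigma$ is a permutation of its variables with $\sigma^p=\mathrm{id}$ and $I(s\circ\sigma)=I(s)$ for all $s$, some optimal assignment satisfies $s\circ\sigma=s$.

As in [13], hardness comes from a relation formed by optimal assignments.

**Proposition 2.** *If $\Gamma$ does not have symmetric optima, then it is NP-hard.*

*Proof.* Let $I$ and $\sigma$ violate Definition 3. Then $I$ is feasible, since otherwise a constant assignment would be optimal. Let $R\subseteq D^V$ be the set of optimal assignments and take $s\in R$. If a cyclic $p$-ary operation $c$ preserved $R$, then $c(s,s\circ\sigma,\dots,s\circ\sigma^{p-1})$ would be a $\sigma$-invariant member of $R$. Thus $\operatorname{CSP}(\{R\})$ is NP-complete by Theorem 1.

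In an instance of this CSP with $m$ constraints, replace each constraint by a copy of $I$ on the same variables. Every assignment then costs at least $m\operatorname{opt}(I)$, with equality exactly for the solutions of the CSP instance. Hence the CSP instance is satisfiable if and only if the assignment returned by the oracle satisfies it. $\square$

The next example shows that lexicographic costs behave differently from rational ones.

**Example 1.** Let $G=\mathbb Q^2$ be ordered lexicographically and let $D=\{0,1,0',h',1'\}$. Put $|0|=|0'|=0$, $|h'|=\frac12$ and $|1|=|1'|=1$. Let $\Gamma=\{e,u\}$, where

- $e(x,y)$ is zero if $|x|+|y|\ge1$ and $x,y$ are both primed or both unprimed, and is $\infty$ otherwise,
- $u(x)=(|x|,0)$ for unprimed $x$, and $u(x)=(|x|,1)$ for primed $x$.

An instance is a graph with vertex weights, and we may assume it connected. By half-integrality [14], the first coordinate of the optimum is the least weight of a fractional vertex cover. The second coordinate vanishes exactly when an integral cover attains this weight. By complementary slackness, finding such a cover is a 2-SAT problem. Hence $\Gamma$ is tractable.

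The value $1$ cannot be discarded, since every optimum for a single edge with unit weights uses it. However, adding the constant $1$ makes the language NP-hard: joining all vertices to a variable fixed at $1$ gives the vertex cover problem.

Nor can the lexicographic order be simulated by a large weight. Replace each cost $(a,b)$ by $Ka+b$, with $K>0$ fixed. On a cycle of prime length $p>\max(5,K)$ with unit weights, the optimum is $K(p+1)/2$, and no constant assignment attains it. By Proposition 2 the resulting language is NP-hard for every $K$.

**From here until Theorem 2 we assume that $\Gamma$ has symmetric optima.**

We first divide $G$ into Archimedean levels. Replace $G$ by the rational span, in its divisible hull, of the finite values of $\Gamma$ (or by $\mathbb Q$ if this span is zero). Its convex subgroups form a finite chain of subspaces
$$G=G_0\supset G_1\supset\dots\supset G_k=\{0\}.$$
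By Hölder's theorem, for $j<k$ there is an order-preserving $\mathbb Q$-linear map $\varphi_j\colon G_j\to\mathbb R$ with kernel $G_{j+1}$. For $a,b\in G$ we write $a\equiv_jb$ and $a\ge_jb$ for equality and inequality in $G/G_j$. Elements of $G$ are represented by rational coordinates, so $\equiv_j$ is a rational linear condition.

From now on constraints may have positive rational weights. Clearing denominators shows that Definition 3 remains valid for such instances. A constraint $C$ has a weight $w_C$, a set of variables $V_C$ and a cost function $f_C\colon D^{V_C}\to\overline G$. We write $s|_C$ for the restriction of $s$ to $V_C$. For a feasible instance put
$$S_j(I)=\{s\text{ feasible}\mid I(s)\equiv_j\operatorname{opt}(I)\},\qquad R^j_C(I)=\{s|_C\mid s\in S_j(I)\}.$$
Thus $S_0(I)$ consists of the feasible assignments and $S_k(I)$ of the optimal ones. For $j<k$ define
$$F_{I,j}(s)=\begin{cases}\varphi_j(I(s)-\operatorname{opt}(I))&\text{if }s\in S_j(I),\\ \infty&\text{otherwise.}\end{cases}$$
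This function is non-negative and vanishes exactly on $S_{j+1}(I)$. The following lemma adapts a separation argument familiar from [13, 16].

**Lemma 1.** *For each $j<k$ there is a distribution $\omega_j$ on cyclic $p$-ary operations which improves $F_{I,j}$ for every feasible instance $I$.*

*Proof.* The assignments of an instance with variable set $D^p$ are the $p$-ary operations. Let $\mathcal O$ be the set of feasible instances $X$ on $D^p$ for which all projections $\pi_1,\dots,\pi_p$ belong to $S_j(X)$. It contains the instance without constraints. If $X,X'\in\mathcal O$, then $X+X'\in\mathcal O$ and
$$S_j(X+X')=S_j(X)\cap S_j(X').$$
There are only finitely many operations, so some $W\in\mathcal O$ satisfies $S_j(W)\subseteq S_j(X)$ for all $X\in\mathcal O$. Let $Z$ be the set of cyclic operations in $S_j(W)$. For $X\in\mathcal O$ and $o\in Z$ put
$$d_X(o)=\varphi_j\Big(X(o)-\frac1p\sum_iX(\pi_i)\Big).$$

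Suppose that some $d_X$ is positive at every point of $Z$. After adding a small multiple of $W$ we may assume $S_j(X)=S_j(W)$. The $p$ instances obtained from $X$ by cyclically shifting the coordinates of its variables belong to $\mathcal O$. Their sum $Y$ is shift-invariant, so it has a cyclic optimal assignment $o$. Then $o\in S_j(Y)\subseteq S_j(X)$, and hence $o\in Z$. But $d_Y(o)=p\,d_X(o)>0$, which contradicts the optimality of $o$.

Thus no such $X$ exists, and in particular $Z\ne\emptyset$. The closure of $\{d_X\mid X\in\mathcal O\}$ is a convex cone in $\mathbb R^Z$ which misses the open positive orthant. Separation gives a distribution $\omega_j$ on $Z$ with $\sum_o\omega_j(o)d_X(o)\le0$ for all $X\in\mathcal O$.

Now let $s_1,\dots,s_p\in S_j(I)$. Renaming each variable $v$ as $(s_1(v),\dots,s_p(v))$ gives an instance $X\in\mathcal O$ with $X(o)=I(o(s_1,\dots,s_p))$. The inequality for $X$ is the required inequality for $F_{I,j}$. $\square$

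**Corollary 1.** *For each $j\le k$ there are a set $B_j\subseteq D$ and a cyclic operation $c_j\colon D^p\to B_j$, with $c_j(b,\dots,b)=b$ for $b\in B_j$, which preserves $S_j(I)$ for every feasible $I$. If $j<k$, it also preserves $S_{j+1}(I)$. In particular, these sets have members with all values in $B_j$.*

*Proof.* Let $j<k$ and $c\in\operatorname{supp}\omega_j$. By Lemma 1, $c$ preserves both the set where $F_{I,j}$ is finite and the set where it vanishes. Put $d(x)=c(x,\dots,x)$ and choose $q\ge1$ with $d^{2q}=d^q$. Take $B_j=d^q(D)$ and $c_j=d^{2q-1}\circ c$. Finally, take $B_k=B_{k-1}$ and $c_k=c_{k-1}$. $\square$

Note that Lemma 1 concerns whole instances. For $j>0$ it gives no inequality for a single constraint inside an instance. The next result allows us to work without one.

**Proposition 3.** *Let $F\colon A^N\to\overline{\mathbb R}$ be improved by a distribution on cyclic $p$-ary operations, and let $F(a,\dots,a)$ be finite for all $a\in A$. If all one-dimensional marginals of a distribution $\gamma$ on $A^N$ are equal, then*
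$$\mathbb E_\gamma F\ge\min_{a\in A}F(a,\dots,a).$$

From now on we discard variables which occur in no constraint. A *fractional assignment* of $I$ with values in a finite set $E$ is a family $\mu=(\mu_C)$ of rational distributions on the sets $E^{V_C}$, such that all $\mu_C$ with $v\in V_C$ have the same marginal $\mu_v$ at $v$. If $E=D$, its cost is $I(\mu)=\sum_Cw_C\,\mathbb E_{\mu_C}f_C$.

**Proposition 4.** *Let $I$ be feasible and let $\mu$ be a fractional assignment with $\operatorname{supp}\mu_C\subseteq R^j_C(I)$ for all $C$. Then*

*(i) $I(\mu)\equiv_j\operatorname{opt}(I)$,*

*(ii) if $j<k$, then $I(\mu)\ge_{j+1}\operatorname{opt}(I)$.*

Propositions 3 and 4 are proved in the Appendix. For $G=\mathbb Q$ and $j=0$, Proposition 4 is essentially the main theorem of [11]: the basic linear programming relaxation is exact once the infeasible tuples have been removed.

## 3 Languages with symmetric optima

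We cannot compute the relations $R^j_C(I)$ by fixing variables, since constants are unavailable. Instead we will compute possibly larger relations which define the same set of assignments.

**Definition 4.** A *$j$-description* of a feasible instance $I$ is a family of relations $P_C\subseteq D^{V_C}$, each preserved by $c_j$, such that
$$S_j(I)=\{s\mid s|_C\in P_C\text{ for all }C\}.$$

Let $r$ be the largest arity in $\Gamma$. The relations on $B_j$ of arity at most $r$ preserved by $c_j$ form a finite set which contains all singletons. By Theorem 1(ii), a $j$-description therefore allows us to compute in polynomial time a member of $S_j(I)$, as well as the relations
$$Q^j_C(I)=\{s|_C\mid s\in S_j(I),\ s(V)\subseteq B_j\}.$$

We will find descriptions by means of weighted covers (for the connection between covers and linear programming, compare [5]). Let $\mu$ be a fractional assignment of $I$ with values in $E$. The *cover* $I^\mu$ has the variables $(v,a)$ with $a\in\operatorname{supp}\mu_v$. For each $C$ and $t\in\operatorname{supp}\mu_C$ it has a constraint $(C,t)$ of weight $w_C\mu_C(t)$, obtained from $C$ by replacing each variable $v$ by $(v,t(v))$. We write $\operatorname{supp}\mu$ for the set of these pairs $(C,t)$, and we identify the variables of $(C,t)$ with $V_C$.

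Assignments move in both directions without change of cost:

- An assignment $s$ of $I$ *pulls back* to the assignment $(v,a)\mapsto s(v)$ of $I^\mu$. Hence $\operatorname{opt}(I^\mu)\le\operatorname{opt}(I)$.
- An assignment $s$ of $I^\mu$ *pushes forward* to a fractional assignment of $I$, whose distribution at $C$ is that of $s|_{(C,t)}$ for $t\sim\mu_C$.

**Definition 5.** A fractional assignment $\mu$ of a feasible instance $I$ is *$j$-faithful* if
$$Q^i_{(C,t)}(I^\mu)\subseteq Q^i_C(I)\qquad\text{for all }i<j\text{ and }(C,t)\in\operatorname{supp}\mu.$$

**Lemma 2.** *Let $\mu$ be $j$-faithful, $j\le k$.*

*(i) Every fractional assignment with the same support is $j$-faithful.*

*(ii) $\operatorname{opt}(I^\mu)\equiv_j\operatorname{opt}(I)$.*

*(iii) If $s\in S_j(I^\mu)$ and $\nu$ is a fractional assignment with $\operatorname{supp}\nu\subseteq\operatorname{supp}\mu$, then the restriction of $s$ to $I^\nu$ satisfies $I^\nu(s)\equiv_j\operatorname{opt}(I)$.*

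*Proof.* We use induction on $j$, the case $j=0$ being trivial.

(i) Let $\nu$ have the same support as $\mu$ and let $i<j$. By the lemma for $i$, both $\mu$ and $\nu$ are $i$-faithful and $S_i(I^\mu)=S_i(I^\nu)$. Thus the two covers have the same relations $Q^i$.

(ii) By Corollary 1 there is an $s\in S_j(I^\mu)$ with values in $B_{j-1}$. By faithfulness, its push-forward is supported in the relations $Q^{j-1}_C(I)\subseteq R^{j-1}_C(I)$. Proposition 4 gives $I^\mu(s)\ge_j\operatorname{opt}(I)$. Pull-backs give the opposite inequality.

(iii) The value $I^\nu(s)$ depends affinely on $\nu$. For small rational $\varepsilon>0$, both $\mu\pm\varepsilon(\nu-\mu)$ are fractional assignments with the same support as $\mu$. By (i) and (ii), the cost of $s$ in both corresponding covers is $\ge_j\operatorname{opt}(I)$. The average of these two costs is $I^\mu(s)\equiv_j\operatorname{opt}(I)$. Hence both are $\equiv_j\operatorname{opt}(I)$, and so is $I^\nu(s)$. $\square$

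Now fix $\ell\le k$ and put $n=|D|^r$ and $E=D^n$. An element $t\in E^{V_C}$ is an $n$-tuple $(t_1,\dots,t_n)$ of elements of $D^{V_C}$, called its *components*. A cover with values in $E$ has $n$ distinguished assignments $\pi_i(v,a)=a_i$.

We call $\mu$ *admissible* if it is $\ell$-faithful and $\pi_1,\dots,\pi_n\in S_\ell(I^\mu)$. For example, if $s$ is optimal for $I$, the fractional assignment concentrated on $(s,\dots,s)$ is admissible, because its cover is a copy of $I$.

**Lemma 3.** *Let $\mu$ be admissible and let $s_1,\dots,s_n\in S_\ell(I^\mu)$. Let $\nu_C$ be the distribution of $(s_1|_{(C,t)},\dots,s_n|_{(C,t)})$ for $t\sim\mu_C$. Then $\nu$ is admissible.*

*Proof.* The cover $I^\nu$ arises from $I^\mu$ by renaming each variable $(v,a)$ as $(v,(s_1(v,a),\dots,s_n(v,a)))$ and adding the weights of coinciding pairs $(C,t)$. Every assignment of $I^\nu$ therefore induces an assignment of $I^\mu$ of the same cost, and
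$$\operatorname{opt}(I^\mu)\le\operatorname{opt}(I^\nu)\le\operatorname{opt}(I).$$
By Lemma 2 these three values agree modulo $G_\ell$. Hence, for $j\le\ell$, members of $S_j(I^\nu)$ induce members of $S_j(I^\mu)$. Every constraint of $I^\nu$ comes from a constraint of $I^\mu$ over the same $C$, so $\nu$ is $\ell$-faithful. Finally, $\pi_i$ induces $s_i$, and thus $\pi_i\in S_\ell(I^\nu)$. $\square$

**Proposition 5.** *For each $\ell\le k$ there is a polynomial-time algorithm which, given a feasible instance $I$ with weights written in binary and an element $z\in G$ with $z\equiv_\ell\operatorname{opt}(I)$, computes an $\ell$-description of $I$.*

*Proof.* We use induction on $\ell$. Thus for $j<\ell$ we can compute the relations $Q^j$ of any feasible instance whose optimum is $\equiv_jz$, in particular those of $I$.

*An admissible assignment with the largest support.* Start with the set $Z$ of all pairs $(C,t)$ such that $f_C$ is finite on each component of $t$. Repeat the following steps.

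1. Consider the fractional assignments $\mu$ supported in $Z$ which satisfy $I^\mu(\pi_i)\equiv_\ell z$ for all $i$. These are rational linear conditions. Find a solution $\mu$ whose support contains the supports of all solutions, by solving one linear program per coordinate and averaging. Replace $Z$ by $\operatorname{supp}\mu$.

2. For $j=0,\dots,\ell-1$ in turn, compute the relations $Q^j$ of $I^\mu$. As soon as some $(C,t)$ satisfies $Q^j_{(C,t)}(I^\mu)\not\subseteq Q^j_C(I)$, delete $(C,t)$ from $Z$ and return to step 1. If this never happens, stop.

When step 2 reaches $j$, the assignment $\mu$ is $j$-faithful. By Lemma 2 we have $\operatorname{opt}(I^\mu)\equiv_jz$, so the recursive call is legitimate.

We claim that $Z$ always contains the support of every admissible $\nu$. This holds at the start, and step 1 preserves it by Lemma 2(ii). Suppose that step 2 deletes $(C,t)$. Then some $s\in S_j(I^\mu)$ with values in $B_j$ satisfies $s|_{(C,t)}\notin Q^j_C(I)$. By Lemma 2(iii) for $\mu$ and Lemma 2(ii) for $\nu$, the restriction of $s$ belongs to $S_j(I^\nu)$. Since $\nu$ is $\ell$-faithful, $(C,t)\notin\operatorname{supp}\nu$. This proves the claim.

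In particular, the system in step 1 is always solvable. The number of rounds is linear in the number of constraints, each cover has polynomial size, and the depth of the recursion is at most $k$. Hence we obtain in polynomial time an admissible $\mu$ whose support contains the support of every admissible assignment.

*The description.* For each $C$ choose $t\in\operatorname{supp}\mu_C$ with the largest number of distinct components, and put $P_C=\{t_1,\dots,t_n\}$. We show that
$$P_C=R^\ell_{(C,t)}(I^\mu).\tag{1}$$
The inclusion $\subseteq$ holds because $\pi_i\in S_\ell(I^\mu)$. The right-hand side has at most $n$ elements, so all of them are realized by some $s_1,\dots,s_n\in S_\ell(I^\mu)$. By Lemma 3 and the maximality of the support, they are the components of an element of $\operatorname{supp}\mu_C$. The choice of $t$ now gives equality.

By (1), $P_C$ is preserved by $c_\ell$. Members of $S_\ell(I)$ pull back to members of $S_\ell(I^\mu)$, so they satisfy all the relations $P_C$.

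Conversely, let $s|_C\in P_C$ for all $C$. Lemma 3, applied to the tuples $(\pi_i,\dots,\pi_i)$, shows that $(s|_C,\dots,s|_C)\in\operatorname{supp}\mu_C$ for each $C$. Let $\nu$ be concentrated on $(s,\dots,s)$. Then $\operatorname{supp}\nu\subseteq\operatorname{supp}\mu$, and Lemma 2(iii) gives $I(s)=I^\nu(\pi_1)\equiv_\ell\operatorname{opt}(I)$. Thus $s\in S_\ell(I)$. $\square$

We can now state the classification.

**Theorem 2.** *Let $G$ be any totally ordered abelian group, let $\Gamma$ be a finite language over $\overline G$ on a finite domain $D$, and let $p>|D|$ be a prime. If $\Gamma$ has symmetric optima, then it is tractable. Otherwise it is NP-hard.*

*Proof.* The second statement is Proposition 2. For the first, let $I$ be an unweighted instance with $m$ constraints, and let $d$ be the number of finite values of $\Gamma$. There are at most $(m+1)^d$ sums $z$ of $m$ such values.

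For each $z$, run the algorithm of Proposition 5 with $\ell=k$, followed by the search for a member of $S_k(I)$. Abandon the run if it fails or exceeds its polynomial time bound. List all the assignments obtained, together with one arbitrary assignment. If $I$ is feasible, the run with $z=\operatorname{opt}(I)$ gives an optimal assignment. Otherwise every assignment is optimal. $\square$

**Remark 1.** This algorithm uses the subspaces $G_j$, but it never evaluates the maps $\varphi_j$. For this reason no assumption on the real numbers which determine the order is needed. Note also that the reduction in Proposition 2 works with a list containing an optimal assignment. The two cases of Theorem 2 are therefore disjoint unless $\mathrm P=\mathrm{NP}$.

## 4 Languages over ordinal sums

To pass to ordinal sums we still need the periodic summands. The following lemma is close to the dichotomy of [9], and we include a proof for our formulation.

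**Lemma 4.** *Every language $\Gamma$ over a positive periodic cost monoid $M$ is tractable or NP-hard.*

*Proof.* The values of $\Gamma$ generate a finite monoid, so we may assume that $M$ is finite. Choose $N\ge1$ with $Nb=(N+1)b$ for all $b\in M$.

Fix $\theta\in M$ and an instance $B$ with at most $N|M|$ constraints and with variable set $X$. Up to renaming there are finitely many such pairs. For each $a\in D^X$ and each idempotent $e$ with $B(a)+e\le\theta$, let $\mathbf A_{a,e}$ be the structure on $D$ with the relations
$$R_f=\{t\mid f(t)\le e\}\quad(f\in\Gamma),\qquad U_x=\{a(x)\}\quad(x\in X).$$

For a finite structure $\mathbf S$ of this signature, form an instance $I_{\mathbf S}$ as follows. Take $B$, add $N$ copies of $f(\bar v)$ for each $\bar v\in R_f^{\mathbf S}$, and identify every element of $U_x^{\mathbf S}$ with $x$. Then
$$\operatorname{opt}(I_{\mathbf S})\le\theta\iff\mathbf S\text{ maps homomorphically to some }\mathbf A_{a,e}.\tag{2}$$
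Indeed, a homomorphism gives an assignment of cost at most $B(a)+e$. Conversely, given an assignment of cost at most $\theta$, let $a$ be its restriction to $X$ and let $e=Nb$, where $b$ is the largest value of an added constraint ($b=0$ if there is none).

Keep a minimal subfamily of the structures $\mathbf A_{a,e}$ such that every $\mathbf A_{a,e}$ maps to one of its members. There are no homomorphisms between distinct kept structures. For a kept $\mathbf A$, (2) therefore shows that $\mathbf S\to\mathbf A$ if and only if $\operatorname{opt}(I_{\mathbf S\sqcup\mathbf A})\le\theta$. Thus $\Gamma$ is NP-hard if, for some $B$ and $\theta$, a kept structure has an NP-complete CSP.

Otherwise all these CSPs are solvable in polynomial time, by Theorem 1. Given $I$, consider every $\theta$ and every sublist $B$ of at most $N|M|$ constraints. Let $\mathbf S$ be the structure on the variables of $I$ given by the remaining constraints and by $U_x=\{x\}$. Search for a homomorphism from $\mathbf S$ to each kept structure, and list those found. Each of them is an assignment of cost at most $\theta$.

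Now let $s$ be optimal, and let $B$ consist of the constraints whose value under $s$ occurs fewer than $N$ times. Then $I_{\mathbf S}(s)=I(s)$. By (2), the search succeeds for this $B$ and $\theta=\operatorname{opt}(I)$. $\square$

Let $M$ be the ordinal sum of $(M_\lambda)$, and adjoin to each $M_\lambda$ a new absorbing greatest element $\infty$. Let $h_\lambda\colon M\to M_\lambda\cup\{\infty\}$ fix $M_\lambda$, send the lower summands to $0$, and send the non-zero elements of the higher summands to $\infty$. This is an order-preserving homomorphism. For a language $\Gamma$ over $M$ put $\Gamma_\lambda=\{h_\lambda\circ f\mid f\in\Gamma\}$.

**Theorem 3.** *Let $M$ be an ordinal sum of positive cost monoids, each of which is cancellative or periodic. Then every finite language $\Gamma$ over $M$ is tractable or NP-hard. More precisely, let $\Lambda$ be the finite set of indices of the summands which contain a non-zero value of $\Gamma$. If $\Gamma_\lambda$ is tractable for all $\lambda\in\Lambda$, then $\Gamma$ is tractable, and otherwise it is NP-hard.*

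*Proof.* The case $\Lambda=\emptyset$ is trivial. A cancellative cost monoid embeds in its totally ordered group of differences. Hence each $\Gamma_\lambda$ is tractable or NP-hard, by Theorem 2 or Lemma 4.

An optimal assignment for an instance of $\Gamma$ is also optimal for the corresponding instance of $\Gamma_\lambda$. Thus NP-hardness passes from $\Gamma_\lambda$ to $\Gamma$.

If all $\Gamma_\lambda$ with $\lambda\in\Lambda$ are tractable, take the union of their lists. If $\operatorname{opt}(I)\ne0$, let $\lambda\in\Lambda$ be the index of the summand containing it. If $\operatorname{opt}(I)=0$, let $\lambda=\min\Lambda$. In both cases $h_\lambda(I(s))=h_\lambda(\operatorname{opt}(I))$ implies $I(s)=\operatorname{opt}(I)$. The list for $\Gamma_\lambda$ therefore contains an optimal assignment of $I$. $\square$

The following decomposition is of a classical kind (compare [6, 18] and the slices of [8]). We give the proof because we do not assume that differences exist.

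**Lemma 5.** *Every positive weakly cancellative cost monoid is an ordinal sum of cancellative monoids and copies of $(\{0,1\},\max)$.*

*Proof.* Each set $A(c)=\{a\mid a+c=c\}$ is a downward closed submonoid. If $a\in A(c)$ and $b\notin A(c)$, then $(a+b)+c=b+c\ne c$, so $a+b=b$. Call two non-zero elements equivalent if no set $A(c)$ separates them. The classes are intervals closed under addition, and $M$ is the ordinal sum of the classes with $0$ adjoined.

Let $K$ be a class. If $a+c=c$ for some $a,c\in K$, then $K\subseteq A(c)$, so $c$ is the greatest element of $K$ and is absorbing there. By weak cancellation, every other element of $K$ can be cancelled in $K\cup\{0\}$. If such a $c$ exists, then $K\setminus\{c\}$ is closed under addition, since $a+b=c=c+b$ implies $a=c$ or $b=c$. Hence $\{0,c\}$ splits off as a separate summand, and the rest is cancellative. $\square$

Theorem 3, Lemma 5 and Proposition 1 now give the following.

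**Corollary 2.** *Every finite language is tractable or NP-hard over each of the following:*

*(i) any weakly cancellative valuation structure, and in particular any strictly monotonic one,*

*(ii) any continuous t-conorm or, in the maximization form, any continuous t-norm.*

## 5 Conclusions

We have extended the dichotomy for valued constraint languages from rational costs to every totally ordered abelian group, with no assumption on the finite language. The dividing line is the existence of symmetric optima. By decomposing the cost monoid into an ordinal sum, we have also obtained the dichotomy for all weakly cancellative valuation structures and all continuous t-norms. For lexicographic rational costs and for maximization of products of rational probabilities, this is a dichotomy between polynomial time and NP-hardness in the usual sense. We make no claim about valuation structures which have no such decomposition, for example the lexicographic product of $\mathbb N$ with a truncated addition considered in [8].

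## 6 Appendix

**Proof of Proposition 3.**

Let $\omega$ be the given distribution. We may assume that $\mathbb E_\gamma F<\infty$.

*Reduction to a stationary distribution.* For a distribution $\delta$ on a power of $A$, let $T\delta$ be the distribution of $o(t_1,\dots,t_p)$, where $o\sim\omega$ and $t_1,\dots,t_p\sim\delta$ are independent. The map $T$ is continuous and commutes with taking marginals, and $\mathbb E_{T\delta}F\le\mathbb E_\delta F$.

The distributions $\delta$ on $A^N$ with equal marginals and $\mathbb E_\delta F\le\mathbb E_\gamma F$ form a non-empty compact convex set, which $T$ maps to itself. By Brouwer's theorem we may therefore assume $T\gamma=\gamma$. The common marginal $\mu$ of $\gamma$ then satisfies $T\mu=\mu$, so $\Phi=\operatorname{supp}\mu$ is closed under $\operatorname{supp}\omega$.

Let $U$ be the set of functions $u\colon\Phi\to\mathbb R$ improved by $\omega$. Averaging the inequalities of Definition 2 for $u$ over $\mu^p$ gives $\mathbb E_{T\mu}u\le\mathbb E_\mu u$, which is an equality. Hence each of these inequalities is an equality, and $U$ is a vector space containing the constants.

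Call a distribution on $\Phi^N$ *balanced* if $\mathbb E\,u(x_i)=\mathbb E_\mu u$ for all $u\in U$ and all coordinates $i$. Since $\gamma$ is balanced, it suffices to prove the following for every $N$.

$(*)$ *If $H\colon\Phi^N\to\overline{\mathbb R}$ is improved by $\omega$ and $m\le H(a,\dots,a)<\infty$ for all $a\in\Phi$, then $\mathbb E_\delta H\ge m$ for every balanced $\delta$.*

The distribution $\mu$, placed on the diagonal, is balanced and has finite cost. By linear programming duality, the conclusion of $(*)$ is therefore equivalent to the existence of $u_1,\dots,u_N\in U$ with $\mathbb E_\mu u_i=0$ and
$$H(x_1,\dots,x_N)+\sum_iu_i(x_i)\ge m\quad\text{on }\Phi^N.\tag{3}$$
We prove $(*)$ by induction on $N$. It is trivial for $N=1$.

*The case $N=2$.* Regard $H(x,y)$ as the cost of a step from $x$ to $y$. We first show that every closed walk has mean cost at least $m$. Suppose that some closed walk has a smaller mean. Repeat it and insert a bounded number of loops, which have finite cost. This gives a closed walk $(z_i)_{i\in\mathbb Z/L}$ of mean cost less than $m$, whose length $L$ is a power of $p$. For $o\in\operatorname{supp}\omega$ put
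$$z'_i=o(z_i,z_{i+L/p},\dots,z_{i+(p-1)L/p}).$$
Since $o$ is cyclic, this sequence has period $L/p$. Since $\omega$ improves $H$, its mean cost is less than $m$ for some $o$. Repeating this step, we reach a loop of cost less than $m$, a contradiction.

A walk decomposes into closed walks and fewer than $|\Phi|$ further steps. Hence every walk with $K$ steps costs at least $Km-b$, where $b$ does not depend on $K$.

Let $q_K(y)$ be the least cost of a walk with $K$ steps ending in $y$, with $q_0=0$. This function is finite and improved by $\omega$, so $q_K\in U$. We have $q_{K+1}(y)\le q_K(x)+H(x,y)$. For balanced $\delta$ this gives $\mathbb E_\mu q_{K+1}\le\mathbb E_\mu q_K+\mathbb E_\delta H$, and therefore
$$K\,\mathbb E_\delta H\ge\mathbb E_\mu q_K\ge Km-b.$$
Letting $K\to\infty$ proves the claim.

*The case $N>2$.* Apply the induction hypothesis, in the form (3), to $H(x,x,x_3,\dots,x_N)$. We obtain $u,u_3,\dots,u_N\in U$ of mean zero such that the function
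$$H'(x,y)=\min_{x_3,\dots,x_N\in\Phi}\Big(H(x,y,x_3,\dots,x_N)+u(x)+\sum_{i\ge3}u_i(x_i)\Big)$$
satisfies $m\le H'(a,a)<\infty$ for all $a\in\Phi$. This function is improved by $\omega$, and the marginal of $\delta$ on the first two coordinates is balanced. By the case $N=2$,
$$\mathbb E_\delta H\ge\mathbb E_\delta H'(x_1,x_2)\ge m.\qquad\square$$

**Proof of Proposition 4.**

Write $z=\operatorname{opt}(I)$. We prove both statements by induction on $j$.

(i) This is trivial for $j=0$. For $j>0$, let $\nu$ be the fractional assignment given by the uniform distribution on $S_j(I)$. Then $I(\nu)\equiv_jz$ and $\operatorname{supp}\nu_C=R^j_C(I)$. For small rational $\varepsilon>0$ we can write $\nu=\varepsilon\mu+(1-\varepsilon)\mu'$, where $\mu'$ is a fractional assignment supported in the same relations. By (ii) for $j-1$, both $I(\mu)$ and $I(\mu')$ are $\ge_jz$. Hence both are $\equiv_jz$.

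(ii) *A symmetric cover.* Let $n$ be a common denominator of $\mu$. Choose lists $a_v(1),\dots,a_v(n)$ and $t_C(1),\dots,t_C(n)$ with frequencies $\mu_v$ and $\mu_C$, respectively. For $v\in V_C$ choose $\sigma_{C,v}\in\operatorname{Sym}(n)$ such that $t_C(i)(v)=a_v(\sigma_{C,v}(i))$ for all $i$.

Let $\tilde I$ have the variables $(v,g)$, where $g\in\operatorname{Sym}(n)$. The variables with a fixed $v$ form the *fibre* of $v$. For each $C$ and $g$, let $\tilde I$ contain a copy $(C,g)$ of $C$, of weight $w_C/n!$, on the variables $(v,\sigma_{C,v}g)$. Choosing $g$ uniformly turns each assignment of $\tilde I$ into a fractional assignment of $I$ of the same cost. The assignment $\tilde s(v,g)=a_v(g(1))$ gives $\mu$.

Fix a rational $\varepsilon>0$. To each constraint $(C,g)$ attach a copy of $I$ with all weights multiplied by $\varepsilon$. The variables of this copy which lie in $V_C$ are identified with those of $(C,g)$, and its other variables are new. Let $J$ be the resulting instance and let $q$ be the number of attached copies. Right multiplication by $\operatorname{Sym}(n)$ acts on $J$ by automorphisms, transitively on each fibre.

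*The sets $S_i(J)$.* We claim that, for $i\le j$, the set $S_i(J)$ consists of the assignments whose restriction to every attached copy belongs to $S_i(I)$.

Such assignments exist, since members of $S_i(I)$ can be pulled back to $J$. On $\tilde I$, each of them gives a fractional assignment supported in the relations $R^i_C(I)$. By (i), its total cost is thus $\equiv_i(1+\varepsilon q)z$. This proves the claim for $i=0$.

Let $i>0$ and $s\in S_{i-1}(J)$. By the claim for $i-1$ and by (ii) for $i-1$, we have $\tilde I(s)\ge_iz$. Each attached copy costs at least $\varepsilon z$. Hence $J(s)\ge_i(1+\varepsilon q)z$, and equality modulo $G_i$ forces the restriction to every copy to lie in $S_i(I)$. The claim follows by induction on $i$.

*Collapsing the fibres.* We show that some member of $S_{j+1}(J)$ is constant on every fibre. Suppose that $s\in S_{j+1}(J)$ is already constant on the fibres of a set $V'\subset V$, and take $v\notin V'$. Let $A$ be the set of values taken at $v$ by members of $S_j(I)$. It is closed under $\operatorname{supp}\omega_j$.

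For $y\in A^{\operatorname{Sym}(n)}$, let $F(y)$ be the minimum of $F_{J,j}$ over the assignments which are constant on each fibre of $V'$ and equal to $y$ on the fibre of $v$. The function $F$ is non-negative, improved by $\omega_j$, and invariant under right translations. It is finite on constant tuples, because members of $S_j(I)$ pull back to members of $S_j(J)$.

By the claim, the restriction $y$ of $s$ to the fibre of $v$ has its values in $A$, and $F(y)=0$. A uniformly random translate of $y$ has equal marginals. By Proposition 3, $F$ vanishes on some constant tuple. Thus $v$ can be added to $V'$.

*Conclusion.* An assignment which is constant on every fibre costs at least $z$ on $\tilde I$, and at least $\varepsilon z$ on each copy. Therefore
$$\operatorname{opt}(J)\ge_{j+1}(1+\varepsilon q)z.$$

Since $\operatorname{supp}\mu_C\subseteq R^j_C(I)$, the assignment $\tilde s$ extends to every attached copy by a member of $S_j(I)$. This extension costs $I(\mu)+\varepsilon(qz+b)$, where $b\in G_j$ does not depend on $\varepsilon$. By (i) we have $I(\mu)-z\in G_j$, and so
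$$\varphi_j(I(\mu)-z)+\varepsilon\varphi_j(b)\ge0.$$
Letting $\varepsilon\to0$ gives $\varphi_j(I(\mu)-z)\ge0$, i.e., $I(\mu)\ge_{j+1}z$. $\square$
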